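\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[The maximal defect of Fano $3$-folds]{The maximal defect of double sextics and of Fano complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
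I prove Kaloghiros' conjecture that a double sextic with terminal singularities has defect at most $13$. The main tool is an inequality between the defect and the number of nodes of a double solid, or of a hypersurface in $\PS^4$. It is an equality for the $3$-folds of Segre, Kummer, Burkhardt and Barth, and it gives a proof without coding theory that a sextic surface has at most $65$ nodes. I also show that the maximal defect is $14$ for terminal intersections of a quadric and a cubic, and $13$ for terminal intersections of three quadrics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Y\subset \PS(1^4,3)$ be a \emph{double sextic}, that is, a double cover of $\PS^3$ branched in a surface of degree $6$. Assume that $Y$ has terminal singularities. Its Picard group is $\Z$, but it may carry many more Weil divisors. Their number is measured by the \emph{defect}
\[
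\sigma(Y)=\rk\Cl Y-\rk\Pic Y,
\]
an invariant that goes back to Clemens \cite{Cle83}.

Kaloghiros \cite{Kal11} studied how large the defect of a terminal Gorenstein Fano $3$-fold can be. Using the Minimal Model Program and projection from planes, she obtained the sharp bound $15$ for quartics. She conjectured that the bound for double sextics is $13$.

The conjecture was known when $Y$ is nodal \cite{End99,Wah98}. In that case it rests on the analysis of binary codes by which Jaffe and Ruberman \cite{JR97} showed that a sextic surface has at most $65$ nodes. That analysis does not apply directly to terminal singularities, for which the branch surface need not even have rational double points.

In this paper I prove the conjecture, and I determine the maximal defect of the other Fano complete intersections of index $1$.

\begin{thm}\label{thm:main}
Let $Y$ be a $3$-fold with terminal singularities. Then:
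\begin{itemize}
\item[(i)] $\sigma(Y)\leq 13$ if $Y$ is a double sextic,
\item[(ii)] $\sigma(Y)\leq 14$ if $Y=Y_{2,3}\subset\PS^5$,
\item[(iii)] $\sigma(Y)\leq 13$ if $Y=Y_{2,2,2}\subset\PS^6$.
\end{itemize}
Each bound is attained. A double sextic of defect $13$ is a limit of double sextics with $65$ nodes.
\end{thm}

The number $13$ in (i) comes from an inequality that holds in every degree. A \emph{double solid of degree $d$} is a double cover of $\PS^3$ branched in a surface of degree $d$.

\begin{thm}\label{thm:ineq}
Let $Y$ be a nodal double solid of degree $d\geq 4$, or a nodal hypersurface of degree $d\geq 3$ in $\PS^4$. Set $m=d-1$ in the first case and $m=(d-1)^2$ in the second. If $Y$ has $\mu$ nodes and defect $\sigma$, then
\[
\mu\ \geq\ \frac{d^2}{2}\cdot\frac{m\,\sigma}{m+\sigma}.
\]
\end{thm}

The four classical extremal examples all give equality:
\[
\begin{array}{l|cccc}
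 & d & m & \sigma & \mu\\ \hline
\text{Segre cubic} & 3&4&5&10\\
\text{Kummer double solid} & 4&3&6&16\\
\text{Burkhardt quartic} & 4&9&15&45\\
\text{Barth double sextic} & 6&5&13&65
\end{array}
\]
Theorem~\ref{thm:ineq} implies the Jaffe--Ruberman bound (Remark~\ref{rem:65}). It also contains Cheltsov's theorem \cite{Che09} that a nodal double solid with fewer than $d(d-1)/2$ nodes is factorial.

\subsection*{Outline}
In Section~\ref{sec:nodal}, I show that the $3$-folds of Theorem~\ref{thm:main} deform to nodal ones with at least the same defect. This builds on the smoothing theorems of Namikawa \cite{Nam97} and Minagawa \cite{Min01}.

In Section~\ref{sec:ineq}, I prove Theorem~\ref{thm:ineq} and the conjecture. Each node defines a linear form on the Euclidean space of divisor classes of degree $0$. The sum of the squared lengths of these forms is exactly $d\sigma$. I bound the sum of the fourth powers by applying the Hodge--Riemann relations to the fibre square of a fibration in curves. The two moments are then compared, much as in Welch's bounds \cite{Wel74}.

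Section~\ref{sec:higher} does not depend on Section~\ref{sec:ineq}. There I prove that $\rk\Cl Y\leq 19-g+\dim\Aut Y$ for anticanonically embedded terminal Fano $3$-folds of genus $g$. This gives (ii) and (iii), and recovers Kaloghiros' bound for quartics. I do not determine the maximal defect for $g\geq 6$.

\subsection*{Notations and conventions}
I work over $\C$. Throughout, $Y$ is a terminal Gorenstein $3$-fold with an ample divisor $H$, of one of the following kinds:
\begin{itemize}
\item a double solid of degree $d\geq4$ or a hypersurface of degree $d\geq 3$ in $\PS^4$, with $H=\cO_Y(1)$;
\item a Fano $3$-fold with $H=-K_Y$ very ample.
\end{itemize}
I write $e=H^3$, and $g\geq1$ for the genus of a \emph{curve section}, the intersection of two general members of $|H|$. Pullbacks of divisors keep their names, and $\equiv$ denotes numerical equivalence.

\section{Reduction to nodal $3$-folds}\label{sec:nodal}

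\subsection{Preliminary results}

\begin{lem}\label{lem:lef}
Let $S\in|H|$ be general.
\begin{enumerate}
\item[1.] The restriction $\Cl Y\to\Pic S$ is injective.
\item[2.] A general pencil of curve sections on $S$ is a Lefschetz pencil with irreducible members. Its monodromy on $H^1$ is absolutely irreducible.
\item[3.] A class in $\Cl Y$ that is torsion on a very general curve section is torsion.
\end{enumerate}
\end{lem}
\begin{proof}
The first statement is \cite[Theorem 1]{RS06}.

The surface $S$ is nonsingular and simply connected, so the vanishing cycles of the pencil span $H_1$ of a member. They are conjugate, because the dual variety of $S$ (or of the branch curve) is irreducible. Hence the monodromy is absolutely irreducible. As $g\geq1$, no vanishing cycle is homologous to $0$, so the nodal members are irreducible.

Finally, suppose that a class on $S$ is torsion on uncountably many members of the pencil. A multiple of it is then trivial on the generic member. By irreducibility it is a multiple of $H$, and it has degree $0$, so it vanishes.
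\end{proof}

I recall Clemens' formula \cite{Cle83,NS95}. If $Y$ is a nodal double solid or complete intersection with $\mu$ nodes, $\widetilde Y$ is the blowup of the nodes, and $Y_t$ is a smoothing, then
\begin{equation}\label{eq:clemens}
\mu-\sigma(Y)=h^{2,1}(Y_t)-h^{2,1}(\widetilde Y)\leq h^{2,1}(Y_t).
\end{equation}
The right hand side is $52$ for double sextics, $20$ for $Y_{2,3}$ and $14$ for $Y_{2,2,2}$.

\begin{thm}\cite[Main Theorem]{Min01}\label{thm:min}
Let $X$ be a projective terminal Gorenstein $3$-fold with $-K_X$ nef and big. The Kuranishi space of $X$ is smooth. If $X$ is $\Q$-factorial, it has a smoothing.
\end{thm}

\subsection{Deforming the exceptional curves}
In this subsection, $Y$ is a double sextic or a Fano $3$-fold with $-K_Y$ very ample. In both cases $H=-K_Y$.

\begin{lem}\label{lem:surj}
Let $f\colon X\to Y$ be a projective small resolution, and $\Gamma$ a reduced curve contracted to a point $p$. Then $H^1(X,T_X)\to H^1(\Gamma,T_X|_\Gamma)$ is surjective.
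\end{lem}
\begin{proof}
The fibres of $f$ have dimension at most $1$, so $H^1(T_X|_\Gamma)$ is a quotient of $R^1f_*T_X\otimes\C(p)$. I show that $H^1(T_X)$ maps onto the latter space.

Set $E=f^{-1}(p)$ and $U=X\smallsetminus E$. By duality, the claim is that
\[
H^2_E(\Omega^1_X(-H))\to H^2(\Omega^1_X(-H))
\]
is injective on the elements killed by $\mathfrak m_p$. Such an element of the kernel is the boundary of some $\zeta\in H^1(U,\Omega^1_X(-H))$. Let $s$ be a very general section of $H$ vanishing at $p$. The boundary of $s\zeta$ is $0$, so $s\zeta$ is the restriction of a class
\[
D\in H^1(X,\Omega^1_X)=\Pic X\otimes\C.
\]

The surface $S=\{s=0\}\subset Y$ is a K$3$ surface whose only singularity is a Du Val point at $p$. Indeed, $p$ is a cDV point, and the sections vanishing at $p$ generate an ideal with integral closure $\mathfrak m_p$. Write $S^\circ=S\smallsetminus\{p\}$.

The image of $D$ in $H^1(S^\circ,\Omega^1_S)$ vanishes. The sheaf $\Omega^{[1]}_S$ of reflexive differentials has depth $2$, so $H^1(S,\Omega_S^{[1]})$ injects into $H^1(S^\circ,\Omega^1_S)$. Moreover, $H^1(S,\Omega_S^{[1]})$ is the $(1,1)$-part of $H^2(S,\C)$, because $S$ has quotient singularities \cite{Ste77}. Hence $D|_S\equiv0$.

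A numerically trivial Weil divisor on $S$ is torsion, and $S$ contains a very general curve section. By Lemma~\ref{lem:lef}, restriction to numerical classes on $S$ is injective on $\Cl Y\otimes\Q$, hence on $\Cl Y\otimes\C$. Thus $D=0$ and $s\zeta=0$.

It follows that $\zeta$ comes from $H^0(S^\circ,\Omega^1_X|_{S^\circ})$. This group is $0$, since neither $\cO_{S^\circ}(-H)$ nor $\Omega^1_{S^\circ}$ has sections.
\end{proof}

\begin{pro}\label{pro:nodal}
There is an arbitrarily small deformation $Y'$ of $Y$ that is nodal, has a projective small resolution, and satisfies $\rk\Cl Y'\geq\rk\Cl Y$. If $Y$ is a double sextic or a complete intersection, so is $Y'$.
\end{pro}
\begin{proof}
\emph{Step 1.} Let $X\to Y$ be a small $\Q$-factorialization and $X_t$ a small deformation of $X$. As $H^2(\cO_X)=0$, all line bundles extend to $X_t$, so $X_t$ is projective. Independent classes remain independent, since the form $D\cdot D'\cdot H$ is nondegenerate by Lemma~\ref{lem:lef}.

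By Kawamata--Viehweg vanishing, the anticanonical rings form a flat family. The anticanonical model $Y_t$ is therefore a deformation of $Y$ of the same kind. It is terminal, so $X_t\to Y_t$ is small. By Theorem~\ref{thm:min}, I may assume that $X$ is nonsingular.

\emph{Step 2.} Replace $X$ by a very general member of its Kuranishi family. The Kodaira--Spencer map at that point is surjective, by openness of versality.

Since $Y$ has rational singularities, the exceptional curves are nonsingular and rational, and two of them meet transversally in at most one point. Let $\Gamma$ be an exceptional curve, or the union of two that meet. By generic smoothness, $\Gamma\subset X$ extends to a locally trivial family over the base.

Let $\cN'$ be the quotient of $T_X$ by the subsheaf of vector fields that preserve the ideal of $\Gamma$. Every Kodaira--Spencer class comes from $H^1$ of that subsheaf, so $H^1(T_X)\to H^1(\cN')$ is zero. But $\cN'=(T_X|_\Gamma)/T_\Gamma$, so this map is surjective by Lemma~\ref{lem:surj}. Hence $H^1(\cN')=0$.

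If $\Gamma$ has two components, then $\chi(\cN')=3-4<0$, which is a contradiction. If $\Gamma$ is irreducible, $\cN'$ is its normal bundle. This has degree $-2$, so it is $\cO(-1)^{2}$. The exceptional curves are therefore disjoint and contract to nodes.
\end{proof}

\section{Nodes and defect}\label{sec:ineq}

Until Section~\ref{sec:sextic}, $Y$ is as in Theorem~\ref{thm:ineq}. In both cases,
\[
m=2g+e-1.
\]

Let $X\to Y$ be a small $\Q$-factorialization. Over each node it is either an isomorphism or a small resolution. Denote by $\Sigma$ the set of resolved nodes, and by $C_p\simeq\PS^1$ the curve over $p\in\Sigma$. The space
\[
W=\{D\in\Pic X\otimes\R \mid D\cdot H^2=0\}
\]
has dimension $\sigma$. By Lemma~\ref{lem:lef} and the Hodge index theorem, the form $q(D,D')=-D\cdot D'\cdot H$ is positive definite on $W$. Fix an orthonormal basis $\alpha^1,\dots,\alpha^\sigma$ and set
\[
k_p=\sum_{i=1}^{\sigma}(\alpha^i\cdot C_p)^2.
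\]

\begin{pro}\label{pro:moments}
The numbers $k_p$ satisfy
\[
\sum_{p\in\Sigma}k_p=d\sigma\qquad\text{and}\qquad
\sum_{p\in\Sigma}k_p^2\leq 2\Big(\sigma+\frac{\sigma^2}{m}\Big).
\]
\end{pro}

Theorem~\ref{thm:ineq} follows, since $(\sum k_p)^2\leq\mu\sum k_p^2$.

\subsection{The sum of the $k_p$}
Let $\widetilde\PS$ be the blowup of $\PS^4$, or of $\PS(1^4,d/2)$, at the nodes. It satisfies Poincar\'e duality over $\R$. The proper transform $\iota\colon\widetilde Y\hookrightarrow\widetilde\PS$ lies in its nonsingular locus and has normal bundle $dH-2\sum Q_p$, where the $Q_p\simeq\PS^1\times\PS^1$ are the exceptional quadrics.

For $D\in W$, put $c_p=D\cdot C_p$, with $c_p=0$ when $p\notin\Sigma$. The class $\widetilde D=D+\frac12\sum c_pQ_p$ has bidegree $(c_p/2,-c_p/2)$ on $Q_p$. Hence
\[
\widetilde D\cdot H^2=\widetilde D\cdot Q_p^2=0,\qquad \widetilde D^2\cdot Q_p=-c_p^2/2.
\]
The group $H^4(\widetilde\PS,\R)$ is spanned by the squares of $H$ and of the exceptional divisors, so $\iota_*\widetilde D=0$. Therefore
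\[
0=\widetilde D\cdot\iota^*\iota_*\widetilde D=\widetilde D^2\cdot\Big(dH-2\sum Q_p\Big)=-d\,q(D,D)+\sum c_p^2.
\]
Summing over $D=\alpha^i$ gives $\sum k_p=d\sigma$.

\subsection{A positivity lemma}
The next lemma is a limiting form of the Hodge--Riemann relations, in the spirit of \cite{dCM05}. I give a direct proof.

\begin{lem}\label{lem:HR}
Let $V$ be a nonsingular projective $4$-fold, $V\to\PS^2$ a surjective morphism with connected fibres, and $h$ the pullback of a line. Let $\gamma$ be a real combination of surfaces on $V$. Assume that $\gamma\cdot h\equiv0$, and that $\gamma\cdot r\equiv0$ for every $r\in N^1(V)_\R$ with $r\cdot h\equiv0$. Then $\gamma^2\geq0$.
\end{lem}
\begin{proof}
Let $\omega$ be ample, and set $\omega_t=h+t\omega$ for $t>0$. Denote by $B_0,B_1,B_2$ the bilinear forms on $N^1(V)_\R$ given by intersection with $h^2,h\omega,\omega^2$. The form given by $\omega_t^2$ is
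\[
b_t=B_0+2tB_1+t^2B_2,
\]
and it is nondegenerate. Put $\varphi(D)=\gamma\cdot\omega\cdot D$, and define $\beta_t$ by $b_t(\beta_t,-)=t\varphi$.

The curve class $\omega_t\cdot(\gamma-\omega_t\beta_t)$ is numerically trivial, hence homologically trivial. So $\gamma-\omega_t\beta_t$ is a primitive real $(2,2)$-class, and its square is nonnegative. This reads
\[
\gamma^2\geq b_t(\beta_t,\beta_t)=b_t^{-1}(t\varphi,t\varphi).
\]
I show that the right hand side tends to $0$ with $t$.

Let $R=\rad B_0$ and $R'=R\cap\rad B_1$. Then $h\in R\smallsetminus R'$, because $a=h^2\omega^2>0$. Choose decompositions
\[
N^1(V)_\R=M_0\oplus R,\qquad R=M_1\oplus\R h\oplus R',
\]
with $\omega\in M_0$.

The form $B_1$ has one positive eigenvalue, and $R$ is $B_1$-orthogonal to the isotropic vector $h$. Hence $B_1$ is negative definite on $M_1$. Likewise $R'$ is $B_2$-orthogonal to $h$ and $B_2(h,h)=a>0$, so $B_2$ is negative definite on $R'$.

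Multiply bases of $M_0,M_1,\R h,R'$ by $1,t^{-1/2},t^{-1},t^{-1}$ respectively. In the new basis, the matrix of $b_t$ converges to
\[
\begin{pmatrix}
B_0&0&2B_0(-,\omega)&0\\
0&2B_1&0&0\\
2B_0(\omega,-)&0&a&0\\
0&0&0&B_2
\end{pmatrix}.
\]
This matrix is invertible, because clearing the off-diagonal blocks replaces $a$ by $-3a$.

Let $r\in R'$. The Hodge index theorem on the preimage of a general line shows that $r$ is numerically trivial there, so $r\cdot h\equiv0$. By hypothesis, $\varphi$ thus vanishes on $\R h\oplus R'$. The coordinates of $t\varphi$ in the new basis therefore tend to $0$.
\end{proof}

\subsection{The fibre square of a net}
Let $X'\to X$ be the blowup of the $e$ base points of a general net in $|H|$, and $\pi\colon X'\to\PS^2$ the resulting morphism. It is a flat family of curves of genus $g$. The exceptional divisors $E_1,\dots,E_e$ are sections of $\pi$. Write $\xi=\sum E_j$ and $h=H-\xi=\pi^*\cO(1)$.

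The curve $C_p$ has normal bundle $\cN=\cO(-1)^2$. Local coordinates $s,t$ at $\pi(C_p)$ span a plane in
\[
\mathfrak m_p/\mathfrak m_p^2=H^0(\cN^\vee)=\C^2\otimes H^0(\cO(1)).
\]
The determinant has rank at least $3$ on the span of the linear parts of the sections of $H$ through $p$. As the net is general, it is nondegenerate on this plane. After linear changes of coordinates, the differential of $\pi$ along $C_p$ is thus
\begin{equation}\label{eq:normal}
\operatorname{diag}(u_0,u_1)\colon\cO(-1)^2\to\cO^2,
\end{equation}
where $u_0,u_1$ are coordinates on $C_p$.

Every other component of a fibre meets some $E_j$, and $\pi$ is smooth along $E_j$. Hence each fibre contains only finitely many points where $\pi$ is not smooth.

Let $Z=X'\times_{\PS^2}X'$; it is an integral $4$-fold. Let $Z^+$ be the blowup of its diagonal, and $V\to Z^+$ a projective resolution that is an isomorphism over the nonsingular locus. Denote by $\Delta\subset V$ the proper transform of the diagonal. For a class $x$ on $X'$, write $x_1,x_2$ for its two pullbacks to $V$. I call a prime divisor on $V$ \emph{punctual} if it maps to a point of $\PS^2$.

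\begin{lem}\label{lem:P}
Let $P_p\subset Z^+$ be the proper transform of $C_p\times C_p$. Then $Z^+$ is nonsingular along $P_p$, and $P_p^2=2$.
\end{lem}
\begin{proof}
Let $\mathcal B$ be the blowup of the diagonal of $X'\times X'$, with exceptional divisor $\mathcal D$. The surface $P=P_p\simeq C_p\times C_p$ meets $\mathcal D$ in its diagonal $\delta$. Its normal bundle in $\mathcal B$ is the sheaf of pairs in $\cN_1\oplus\cN_2$ that agree along $\delta$. It is therefore $L\oplus L$, where $L$ is an extension of $\cO(0,-1)$ by $\cO(-2,-1)$. Note that $c(L)=(1-\delta)^2$.

The functions $s_1-s_2$ and $t_1-t_2$ are sections of $\cO(-\mathcal D)$ near $P$ that vanish on $P$. By \eqref{eq:normal}, their differential along $P$ is the direct sum of the two maps
\[
L\to\cO_P(-\delta),\qquad (v_1,v_2)\mapsto u_i(z_1)v_1-u_i(z_2)v_2,
\]
where $(z_1,z_2)\in P$. These maps are surjective off $\delta$, because $u_i$ has only one zero. They are surjective on $\delta$, because that zero is simple.

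The common zero scheme is thus a nonsingular $4$-fold along $P$, and it coincides there with $Z^+$. The normal bundle of $P$ in $Z^+$ has Chern class $(1-\delta)^4/(1-\delta)^2$. Hence $P^2=\delta^2=2$.
\end{proof}

I regard the $P_p$ as pairwise disjoint surfaces on $V$.

\begin{lem}\label{lem:div}\mbox{}
\begin{enumerate}
\item[1.] $N^1(V)_\R$ is spanned by $\Delta$, the classes $x_1,x_2$ for $x\in\Pic X'$, and the punctual divisors.
\item[2.] A punctual divisor is disjoint from every $P_p$, and its image in $Z$ has dimension at most $1$.
\end{enumerate}
\end{lem}
\begin{proof}
Over a general line, $\pi$ is the Lefschetz pencil of Lemma~\ref{lem:lef}. So, outside a finite subset of $\PS^2$, the fibres of $\pi$ are irreducible with at most one node, and $\pi$ has the local form $(xy,z)$ at that node. There $Z$ is locally $\{x_1y_1=x_2y_2\}\times\C$, and $Z^+$ is a small resolution. Hence exactly one prime divisor of $V$ maps onto any given irreducible curve of $\PS^2$. Modulo punctual divisors, it is a multiple of $h$.

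The generic fibre $C$ of $\pi$ has a rational point. Its Jacobian has endomorphism ring $\Z$ over $\C(\PS^2)$, because the monodromy is absolutely irreducible. So $\Pic(C\times C)$ is generated by the diagonal and the pullbacks. This proves the first statement.

The map $V\to Z$ is an isomorphism over pairs of points at which $\pi$ is smooth. The remaining pairs form a set of dimension at most $1$ in each fibre of $Z\to\PS^2$, and this set contains the image of any punctual divisor.

Finally, $Z^+\to Z$ modifies each fibre at finitely many points. Above a point of $C_p\times C_p$ it inserts a subset of $\PS^2$. Near $P_p$, the fibres of $V\to\PS^2$ therefore have dimension $2$.
\end{proof}

\subsection{The sum of the $k_p^2$}
Set $W'=W\oplus\{\sum a_jE_j\mid\sum a_j=0\}$, so that
\[
\Pic X'\otimes\R=W'\oplus\R h\oplus\R\xi.
\]
Classes in $W'$ have degree $0$ on the fibres of $\pi$. The form $q(\alpha,\beta)=-\alpha\cdot\beta\cdot h$ on $W'$ is the orthogonal sum of $q$ on $W$ and of $\sum a_j^2$. Extend the chosen basis of $W$ to an orthonormal basis $\alpha^1,\dots,\alpha^{\sigma+e-1}$ of $W'$.

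If $x$ and $y$ are products of divisors on $X'$, of total degree $4$, flat base change gives $x_1\cdot y_2=\pi_*x\cdot\pi_*y$. Put $\Delta_0=\Delta-(\xi_1+\xi_2)/e$. For $\alpha,\beta\in W'$ and $x\in\Pic X'$, I obtain
\begin{equation}\label{eq:int}
\begin{gathered}
\alpha_1\alpha_2\beta_1\beta_2=q(\alpha,\beta)^2,\qquad
h\alpha_1\alpha_2\Delta_0=-q(\alpha,\alpha),\qquad
h\alpha_1\alpha_2x_j=0,\\
h^2\Delta_0x_j=0,\qquad h^2\Delta_0^2=-2g.
\end{gathered}
\end{equation}
The last two numbers are computed on a general fibre $C\times C$.

Let $\lambda_i=1$ for $i\leq\sigma$, and $\lambda_i=-\sigma/m$ for $i>\sigma$. Since $m=2g+e-1$, one has $\sum\lambda_i=2g\sigma/m$. Define
\[
\theta=\sum_i\lambda_i\,\alpha^i_1\alpha^i_2-\frac{\sigma}{m}\,h\Delta_0.
\]
By \eqref{eq:int}, $\theta\cdot h$ is orthogonal to $\Delta_0$ and to all $x_j$. It is also orthogonal to punctual divisors. By Lemma~\ref{lem:div}, $\theta\cdot h\equiv0$. Furthermore,
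\[
\theta^2=\sum\lambda_i^2+\frac{\sigma}{m}\sum\lambda_i
=\sigma+\frac{(e-1)\sigma^2}{m^2}+\frac{2g\sigma^2}{m^2}
=\sigma+\frac{\sigma^2}{m}.
\]
Both $h$ and the $E_j$ are trivial on $C_p$, so $\theta\cdot P_p=k_p$.

I apply Lemma~\ref{lem:HR} to
\[
\gamma=\theta-\frac12\sum_{p\in\Sigma}k_pP_p.
\]
Clearly $\gamma\cdot h\equiv0$. Let $r$ be a divisor class with $r\cdot h\equiv0$, and write
\[
r=\alpha_1+\beta_2+a\xi_1+b\xi_2+c\Delta_0+nh+F,
\]
where $\alpha,\beta\in W'$ and $F$ is a combination of punctual divisors.

Restriction to a general fibre gives $a=b=c=0$. Next, $0=r\,h\,\alpha_1\xi_2=-e\,q(\alpha,\alpha)$ gives $\alpha=0$, and similarly $\beta=0$. Finally, $0=r\,h\,\xi_1\xi_2=ne^2$. Thus $r=F$, and $\gamma\cdot F\equiv0$ by the second part of Lemma~\ref{lem:div}.

Lemmas~\ref{lem:HR} and~\ref{lem:P} now give
\[
0\leq\gamma^2=\sigma+\frac{\sigma^2}{m}-\frac12\sum k_p^2.
\]
This proves Proposition~\ref{pro:moments} and Theorem~\ref{thm:ineq}. \qed

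\subsection{Double sextics}\label{sec:sextic}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Proposition~\ref{pro:nodal}, I may assume that $Y$ is nodal. Theorem~\ref{thm:ineq} and \eqref{eq:clemens} give
\[
\frac{90\,\sigma}{\sigma+5}\leq\mu\leq 52+\sigma.
\]
Comparing the outer terms yields
\[
(\sigma-13)(\sigma-20)\geq0.
\]
By Lemma~\ref{lem:lef}, $\Cl Y$ embeds in the Picard group of a K$3$ surface, so $\sigma\leq19$. Hence $\sigma\leq13$. If $\sigma=13$, the inequalities force $\mu=65$.

Conversely, Barth's sextic \cite{Bar96} has $65$ nodes, so its double solid has defect $13$ by \eqref{eq:clemens}.
\end{proof}

\begin{rem}\label{rem:65}
For any nodal sextic surface, this argument gives $\mu\leq52+\sigma\leq65$. It uses neither even sets of nodes nor Section~2.2.
\end{rem}

\section{Fano $3$-folds of higher genus}\label{sec:higher}

\subsection{A bound from anticanonical sections}
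The following inequality says that the K$3$ sections of $Y$ fit into the moduli space of K$3$ surfaces polarised by $\Cl Y$. This point of view comes from \cite{Bea04,CHNP13}. What has to be proved is that the sections of a fixed $Y$ vary as much as its automorphisms allow.

\begin{pro}\label{pro:K3}
Let $Y$ be a terminal Gorenstein Fano $3$-fold of genus $g$ with $-K_Y$ very ample. Then
\[
\rk\Cl Y\leq19-g+\dim\Aut Y.
\]
\end{pro}
\begin{proof}
By Proposition~\ref{pro:nodal} and the semicontinuity of $\dim\Aut Y$, I may assume that $Y$ is nodal with a projective small resolution $X$. Let $S\in|H|$ be very general, and let $T\subset H^2(S,\Q)$ be the orthogonal complement of $\Pic X$. The period map of $|H|$ has differential
\[
H^0(S,H)\to\Hom(T^{2,0},T^{1,1}),
\]
between spaces of dimensions $g+1$ and $20-\rk\Cl Y$. It suffices to show that its kernel comes from $H^0(T_X)$.

\emph{Step 1.} I show that the monodromy group is Zariski dense in $O(T)$.

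A general pencil in $|H|$ is a Lefschetz pencil on $X$, since the member containing a curve $C_p$ is nonsingular. By the invariant cycle theorem, the vanishing cycles span $T$. They are conjugate, because the dual variety of $Y$ is irreducible. The monodromy is therefore absolutely irreducible, and it is finite or Zariski dense \cite[\S4.4]{Del80}. It is not finite, as its invariant form is indefinite. Note that $\dim T\geq3$.

\emph{Step 2.} I show that the Hodge structure
\[
M=\Hom(T(-1),H^3(X,\Q)),
\]
of weight $-1$, has no nonzero substructure of type $\{(-1,0),(0,-1)\}$.

As $S$ is very general, a sub-Hodge structure is stable under a subgroup of finite index of the monodromy \cite[Proposition 7.5]{Del72}. It is then stable under $SO(T)$, so it equals $\Hom(T(-1),L)$ for a substructure $L\subset H^3(X,\Q)$. If $L\neq0$, this has a component of type $(1,-2)$.

\emph{Step 3.} Let $u$ lie in the kernel. The period map has constant rank near $S$. By local Torelli, $u$ is tangent to an algebraic family of mutually isomorphic sections $S_b$, parametrised by a nonsingular curve $B$. After a finite \'etale cover, $T$ is constant over $B$. The Gysin sequence
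\[
0\to H^3(X,\Q)\to H^3(X\smallsetminus S_b,\Q)\to T(-1)\to0
\]
defines an admissible variation of mixed Hodge structure with constant graded pieces.

Its monodromy $H_1(B,\Q)\to M$ is a morphism of mixed Hodge structures \cite{HZ87}, so it vanishes by Step 2. By the theorem of the fixed part \cite{SZ85}, the Hodge filtration is constant. In particular, the line $F^3=H^0(K_X+S_b)$ is flat.

Let $\kappa(u)\in H^1(T_X(-\log S))$ be the Kodaira--Spencer class of the pair. The derivative of $F^3$ along $u$ is the contraction of $\kappa(u)$ with a generator of $H^0(K_X+S)$. This contraction is an isomorphism $T_X(-\log S)\simeq\Omega^2_X(\log S)$, so $\kappa(u)=0$. But $\kappa$ is the connecting map of
\[
0\to T_X(-\log S)\to T_X\to\cO_S(H)\to0,
\]
and hence $u$ comes from $H^0(T_X)$.
\end{proof}

\subsection{Complete intersections, genus $3$, $4$ and $5$}

\begin{lem}\label{lem:aut}
Let $Y\subset\PS=\PS^{g+1}$ be a nodal $Y_4$, $Y_{2,3}$ or $Y_{2,2,2}$ with a projective small resolution $f\colon X\to Y$. Then $\Aut Y$ is finite.
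\end{lem}
\begin{proof}
Let $U$ be the nonsingular locus of $Y$. I first show that $H^1(U,\Omega^1_U(-j))=0$ for $j\geq1$.

For a general $S\in|jH|$, the bundle $\Omega^1_X|_S$ has no sections, and $H^1(\Omega^1_X)\to H^1(\Omega^1_S)$ is injective. Hence $H^1(X,\Omega^1_X(-jH))=0$. The group $H^2_{C_p}(\Omega^1_X(-jH))$ is dual to $(R^1f_*T_X)_p$, which vanishes because $C_p$ has normal bundle $\cO(-1)^2$. This gives the vanishing on $U$.

Now $T_U\simeq\Omega^2_U(1)$. If $d_i\geq2$ are the degrees of the equations, the kernel of $\Omega^2_\PS(1)|_U\to\Omega^2_U(1)$ is filtered by the sheaves $\Omega^1_U(1-d_i)$ and $\cO_U(1-d_i-d_j)$. The former have no $H^1$ by the above. The latter have none because $Y$ is an arithmetically Cohen--Macaulay $3$-fold with isolated singularities.

Every vector field on $U$ therefore lifts to $\Omega^2_\PS(1)|_U$. This bundle embeds in a sum of copies of $\cO_U(-1)$, so it has no sections.
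\end{proof}

Propositions~\ref{pro:nodal} and~\ref{pro:K3} and Lemma~\ref{lem:aut} show that terminal complete intersections of these types satisfy
\[
\sigma(Y)\leq18-g.
\]
For $g=3$ this is the bound of \cite{Kal11}. For $g=4$ and $5$ it is Theorem~\ref{thm:main}(ii) and (iii). By \eqref{eq:clemens}, these two bounds are attained by any nodal examples with $34$ and $27$ nodes. The following examples therefore complete the proof of Theorem~\ref{thm:main}.

\begin{exa}[Humbert's cubic line complex; see \cite{DDK25}]
Consider
\[
\{x_1^2+x_2^2+x_3^2=y_1^2+y_2^2+y_3^2,\quad x_1x_2x_3=y_1y_2y_3\}\subset\PS^5.
\]
At a singular point there is a scalar $\nu$ with $x_jx_k=\nu x_i$ and $y_jy_k=\nu y_i$ whenever $\{i,j,k\}=\{1,2,3\}$.

If $\nu=0$, exactly one $x_i$ and one $y_j$ are nonzero, and $x_i=\pm y_j$. This gives $18$ points, with local equations of the form $x_2x_3=y_2y_3$.

Otherwise, scale so that $\nu=1$. All coordinates are then $\pm1$, with $x_1x_2x_3=y_1y_2y_3=1$. This gives $16$ points, which are permuted by sign changes. At $(1{:}\cdots{:}1)$ the tangent cone is the form $\sum x_i^2-\sum y_i^2$ on $\{\sum x_i=\sum y_i=0\}$, which is nondegenerate.

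The $3$-fold has $34$ nodes and defect $14$.
\end{exa}

\begin{exa}
Consider the intersection in $\PS^6$ of the quadrics
\begin{align*}
Q_1&=x_2x_3-(y_0^2+y_1^2-y_2^2-y_3^2),\\
Q_2&=x_1x_3-(y_0^2-y_1^2+y_2^2-y_3^2),\\
Q_3&=x_1x_2-(y_0^2-y_1^2-y_2^2+y_3^2).
\end{align*}
A singular point lies in the vertex of some $\sum\nu_iQ_i$ with $\nu\neq0$. Any three of the coefficients of the $y_j^2$ are independent linear forms in $\nu$. So at most two of the $y_j$ are nonzero at such a point.

If $y=0$, the point is one of the three coordinate points of the $x_i$. Its tangent cone is a diagonal form of rank $4$ in $y$, so it is a node.

If exactly one $y_j$ is nonzero, then $x_1x_2x_3\neq0$, and the vertex equations force $\nu=0$. This case does not occur.

If two are nonzero, the quadric is one of the six $Q_i\pm Q_j$. Each has rank $4$. Two other generators of the net meet its vertex plane transversally in $4$ points, which are therefore nodes.

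The $3$-fold has $3+24=27$ nodes and defect $13$.
\end{exa}

\begin{rem}
The bounds on the defect stated for genus $4$ and $5$ in the arXiv version of \cite{Kal11} are all at most $8$. The two examples show that they do not hold as stated.
\end{rem}

\end{document}
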